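\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Pure-injective hulls over valuation rings]{Pure-injective hulls of finitely generated modules over valuation rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a valuation ring, possibly with zerodivisors, and let $M$ be a finitely generated $R$-module with annihilator sequence $(A_1,\dots,A_n)$. Couchot showed that $\widehat{R}\otimes_RM$ is a pure-injective hull of $M$, isomorphic to $\oplus_{k=1}^n\widehat{R}/A_k\widehat{R}$. We give a short proof which needs no case distinction on $R$ and uses neither injective modules, nor flatness, nor the Krull--Schmidt theorem.
\end{abstract}
\maketitle
\bigskip

This note gives a simpler proof of the main theorem of \cite{Cou06}. Warfield \cite{War69} obtained the pure-injective hull of a finitely generated module over a valuation domain by tensoring it with a maximal immediate extension. Couchot \cite[Theorem 3.1]{Cou06} proved the same over an arbitrary valuation ring $R$, with the pure-injective hull $\widehat{R}$ of $R$ in place of that extension. His result is Theorem~\ref{T:main} below.

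The proof in \cite{Cou06}, which is the only one we know in this generality, has three parts. It is first shown that every element of $\widehat{R}$ has the form $a+pay$, with $a\in R$, $p$ a non-unit of $R$ and $y\in\widehat{R}$. For this, self fp-injective rings are treated separately, and the general case is reduced to them by identifying $\widehat{R}/r\widehat{R}$ with an injective hull, partly by means of \cite[Theorem 5.6]{Fac87}. Next $\widehat{R}/A\widehat{R}$ is shown to be pure-injective, using the flatness of $\widehat{R}$, a description of the non-principal ideals, and the criterion \cite[Theorem 4]{War69}. Finally the minimality of $\widehat{R}\otimes_RM$ is deduced from results on local endomorphism rings and the Krull--Schmidt theorem.

We keep Couchot's plan. The statements of Propositions~\ref{P:element} and~\ref{P:cyclic} and the splitting argument in Step 1 of Theorem~\ref{T:main} are his, but none of the auxiliary results just listed is needed. The main change is in Section~\ref{S:R}: we adjoin to $\widehat{R}$ a solution of one equation $bX=x$, and read off a ``leading term'' of $x$ from the resulting failure of purity. This is an elementary use of the maximality of types in hulls, familiar from the model theory of modules \cite{Zie84}. In Section~\ref{S:cyclic} we map $\widehat{R}$ onto the hull of $R/A$ by adapting the classical argument that a valued field in which every pseudo-convergent sequence has a limit has no proper immediate extension \cite{Kap42}. In Section~\ref{S:fg} minimality is checked directly from the definition.

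\medskip
Rings are commutative with $1\ne0$. Throughout, $R$ is a \textbf{valuation ring}, meaning that its ideals form a chain, and $P$ is its maximal ideal. Thus, for $a,b\in R$, either $a\in Rb$ or $b\in Pa$. Also, if $B$ is an ideal and $X$ a module, every element of $BX$ is a single product $bx$ with $b\in B$ and $x\in X$.

A \textbf{pure monomorphism} is a homomorphism which is injective after tensoring with any module. A module $E$ is \textbf{pure-injective} if homomorphisms into $E$ extend along pure monomorphisms. Such an $E$ is a \textbf{pure-injective hull} of a pure submodule $M$ if there is no nonzero submodule $K$ of $E$ for which $M\to E/K$ is a pure monomorphism. We use the following standard facts. The last two hold over every ring.
\begin{enumerate}
\item[(F1)] A homomorphism $f:X\to Y$ is a pure monomorphism if and only if $f^{-1}(sY)=sX$ for all $s\in R$, including $s=0$. This holds because finitely presented $R$-modules are direct sums of modules $R/sR$ \cite[Theorem 1]{War70}.
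\item[(F2)] A module $E$ is pure-injective if and only if every finitely solvable system of linear equations with constants in $E$ is solvable in $E$ (\cite{War69}, \cite[4.3.11]{Pre09}). In particular every chain of cosets $x_i+s_iE$ then has a common element, namely the value of $X$ in a solution of the system $X-s_iY_i=x_i$.
\item[(F3)] Every module $M$ has a pure-injective hull $\widehat{M}$, unique up to isomorphism over $M$. If the restriction to $M$ of a homomorphism $f:\widehat{M}\to L$ is a pure monomorphism, then so is $f$ (\cite[4.3.16 and 4.3.18]{Pre09}; see \cite[Section 2.2]{KaNa21} for the agreement of the various definitions of the hull).
\end{enumerate}
By purity, $R\cap B\widehat{R}=B$ for every ideal $B$. Since $1-p$ is a unit for $p\in P$, it follows that, for $a\in R$,
\begin{equation}\label{E:nak}
a\in B\widehat{R}+Pa\widehat{R}\quad\Longrightarrow\quad a\in B.
\end{equation}

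\section{Elements of $\widehat{R}$}\label{S:R}

The rest of the proof is built on the following proposition, which is \cite[Proposition 1.1(1)]{Cou06}.

\begin{proposition}\label{P:element}
Every $x\in\widehat{R}$ can be written $x=a+pay$ with $a\in R$, $p\in P$ and $y\in\widehat{R}$.
\end{proposition}
\textbf{Proof.} Call $a\in R$ a \textbf{leading term} of $x\in\widehat{R}$ if, for some $r\in R$,
\[ra\ne0\quad\text{and}\quad r(x-a)\in Pra\widehat{R}.\]

\textsl{Step 1. If $b\in R$ and $x\notin b\widehat{R}$, then $x$ has a leading term outside $bR$.}

Put $L=(\widehat{R}\oplus R)/R(x,-b)$, and let $f:\widehat{R}\to L$ be the natural map. Since $f(x)\in bL$ and $x\notin b\widehat{R}$, the map $f$ is not a pure monomorphism. By (F3), neither is its restriction to $R$. So (F1) gives $c,s\in R$ with $c\notin sR$ and $f(c)\in sL$. The last condition means that
\[c=rx+sy\quad\text{and}\quad rb=st\]
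for some $r,t\in R$ and $y\in\widehat{R}$. By purity $c$ belongs to $rR+sR$, which is $rR$ or $sR$. As $c\notin sR$, we have $c=ra\ne0$ for some $a\in R$, and $s\in Pra$. Hence $r(x-a)=-sy\in Pra\widehat{R}$. Moreover $a\notin bR$, for otherwise $c\in rbR\subseteq sR$.

\textsl{Step 2. If $a$ is a leading term of $x$ and $b$ is a leading term of $x-a$, then $b\in Pa$.}

Otherwise $a\in Rb$. Then the two hypotheses give $r,r'\in R$ such that
\[rb\ne0,\quad r(x-a)\in Prb\widehat{R},\qquad r'b\ne0,\quad r'(x-a-b)\in Pr'b\widehat{R}.\]
One of $r,r'$ is a multiple of both; call it $t$. Then $tb\ne0$, and both $t(x-a)$ and $t(x-a-b)$ lie in $Ptb\widehat{R}$. So $tb\in Ptb\widehat{R}$, contrary to \eqref{E:nak} with $B=0$.

\textsl{Step 3. Conclusion.}

If $a$ is a leading term of $x$, then $x-a\in a\widehat{R}$: otherwise Step 1 would give a leading term of $x-a$ outside $aR$, contrary to Step 2. So every element of $\widehat{R}$ is divisible by each of its leading terms.

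Now we may assume that $x\notin R$. By Step 1 with $b=0$, nonzero elements have leading terms. Let $a$ be a leading term of $x$, and $a'$ a leading term of $x-a$. Then $x-a\in a'\widehat{R}$, and $a'\in Pa$ by Step 2. \qed

\section{Pure-injective hulls of cyclic modules}\label{S:cyclic}

Applying Proposition~\ref{P:element} to both $R$ and $R/A$, we recover the following result (see \cite[Proposition 2.3 and Theorem 2.4]{Cou06}).

\begin{proposition}\label{P:cyclic}
For every proper ideal $A$, the $R$-module $\widehat{R}/A\widehat{R}$ is pure-injective.
\end{proposition}
\textbf{Proof.} Let $G$ be the pure-injective hull of the valuation ring $R/A$ as a module over itself. By (F2), $G$ is also pure-injective over $R$. So the natural map $R\to R/A\subseteq G$ extends to a homomorphism $\varphi:\widehat{R}\to G$. We have
\begin{equation}\label{E:inverse}
\varphi^{-1}(BG)=B\widehat{R}\quad\text{for every ideal } B\supseteq A.
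\end{equation}
Indeed, write $x=a+pay$ as in Proposition~\ref{P:element} and suppose that $\varphi(x)\in BG$. Then $\varphi(a)\in BG+PaG$. By \eqref{E:nak} for the ring $R/A$ we get $a\in B$, so $x\in B\widehat{R}$. The other inclusion is clear. In particular $\ker\varphi=A\widehat{R}$, and it is enough to show that $\varphi$ is onto.

Suppose that $g\in G\setminus\varphi(\widehat{R})$. For $s\in R$ put
\[C_s=\{x\in\widehat{R}\mid g-\varphi(x)\in sG\}.\]
These sets form a chain, and $C_1=\widehat{R}$. If $C_s\ne\emptyset$ then $sG\ne0$, so $A\subseteq sR$, and $C_s$ is a coset of $s\widehat{R}$ by \eqref{E:inverse}. By (F2), some $x$ belongs to every non-empty $C_s$. Proposition~\ref{P:element} for the ring $R/A$ gives
\[g-\varphi(x)=\varphi(a)+paz\quad\text{with } a\in R,\ p\in P,\ z\in G.\]
Thus $x+a\in C_{pa}$. Being non-empty, $C_{pa}$ is a coset of $pa\widehat{R}$ which also contains $x$. Hence $a\in pa\widehat{R}$, and $a=0$ by \eqref{E:nak}. So $g=\varphi(x)$, a contradiction. \qed

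\section{Pure-injective hulls of finitely generated modules}\label{S:fg}

A finitely generated $R$-module $M$ has a chain of pure submodules
\[0=M_0\subset M_1\subset\dots\subset M_n=M\]
with $M_k/M_{k-1}\cong R/A_k$ for proper ideals $A_k$ \cite[Lemma I.7.8]{FuSa01}. One calls $(A_1,\dots,A_n)$ the \textbf{annihilator sequence} of $M$. The proof below applies to any such chain, so we do not need the uniqueness of this sequence.

\begin{theorem}\label{T:main}
If $M$ is a finitely generated $R$-module with annihilator sequence $(A_1,\dots,A_n)$, then the natural map $M\to\widehat{R}\otimes_RM$ is a pure-injective hull, and
\[\widehat{M}\cong\widehat{R}\otimes_RM\cong\widehat{R}/A_1\widehat{R}\oplus\dots\oplus\widehat{R}/A_n\widehat{R}.\]
\end{theorem}
\textbf{Proof.} Put $E=\widehat{R}\otimes_RM$. By associativity, tensor products preserve pure monomorphisms. So we may regard $M$ as a pure submodule of $E$.

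\textsl{Step 1. $E$ is pure-injective and has the stated decomposition.}

The sequences
\[0\to\widehat{R}\otimes_RM_{k-1}\to\widehat{R}\otimes_RM_k\to\widehat{R}/A_k\widehat{R}\to0\]
are pure exact, and their right-hand terms are pure-injective by Proposition~\ref{P:cyclic}. By induction on $k$, the left-hand term is pure-injective, the sequence splits, and the middle term is pure-injective.

\textsl{Step 2. For every nonzero $x\in E$ there is $a\in R$ with $x\in aE\setminus PaE$.}

By Proposition~\ref{P:element}, the component of $x$ in $\widehat{R}/A_k\widehat{R}$ is the class of an element $a_k+p_ka_ky_k$. Among the indices of the nonzero components, choose $j$ with $a_jR$ largest, and put $a=a_j$. Then $x\in aE$ and $a\notin A_j$. If $x$ were in $PaE$, its $j$-th component would give $a\in A_j\widehat{R}+Pa\widehat{R}$, contrary to \eqref{E:nak}.

\textsl{Step 3. If $K$ is a nonzero submodule of $E$, then $M\to E/K$ is not a pure monomorphism.}

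Take $0\ne x\in K$, and $a$ as in Step 2. Proposition~\ref{P:element} gives $\widehat{R}=R+P\widehat{R}$, hence $E=M+PE$. So $x=am+pae$ with $m\in M$, $p\in P$ and $e\in E$. The image of $am$ in $E/K$ lies in $pa(E/K)$. But $am\notin paM$, because $x\notin paE$. We conclude by (F1). \qed

\bigskip
The same argument gives the form in which Warfield's result is quoted in \cite{Cou06}. Here $\mathrm{gen}\ M$ is the least number of generators of $M$.

\begin{corollary}
In Theorem~\ref{T:main}, $n=\mathrm{gen}\ M$ and each $\widehat{R}/A_k\widehat{R}$ is indecomposable.
\end{corollary}
\textbf{Proof.} By Proposition~\ref{P:element} and purity, $\widehat{R}/P\widehat{R}\cong R/P$. So $M/PM\cong E/PE\cong(R/P)^n$, and $n=\mathrm{gen}\ M$ by Nakayama's lemma. If $\widehat{R}/A_k\widehat{R}=U\oplus V$, then $U/PU\oplus V/PV\cong R/P$, so we may assume that $V=PV$. Since $V$ is a summand of $E$, we get $V\cap aE=aV\subseteq PaE$ for all $a\in R$. Step 2 of the preceding proof now gives $V=0$. \qed

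\end{document}
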